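\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact diffusing string atmospheres without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain Vaidya-like anti-de Sitter solutions with a null fluid and a diffusing string fluid that have no Killing vector, in every dimension $N+2\ge4$. Diffusion is derived from Einstein's equations and is not assumed. In the Robinson--Trautman geometry, conserved barotropic strings can drift across a density gradient for only one family of equations of state. The drift then obeys Fick's law, and the density solves the fast diffusion equation with exponent $1-1/N$. Every smooth positive initial density on a closed Einstein section gives a solution that satisfies the dominant energy condition and relaxes to a static black hole. In four dimensions with isotropic radiation, the diffusion couples to the Calabi flow. We prove global existence and exponential convergence of this system for arbitrary smooth data on every closed oriented surface.
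\end{abstract}

\maketitle

\section{Introduction}

Fluids made of strings \cite{le,st} are a simple model for the atmosphere that cosmic or fundamental strings would form around a compact object. Glass and Krisch \cite{gk} showed that, when the mass in Vaidya's metric also depends on the radius, the source splits into a null fluid and a string fluid. They closed the field equations by postulating that the string density diffuses. The model has been used to study naked singularities \cite{gg}, and it has been extended to other equations of state and to higher dimensions \cite{bmg}.

A negative cosmological constant also allows collapse to planar, cylindrical and toroidal black holes \cite{jl}, and Ghosh and Deshkar \cite{gd} carried the diffusive atmospheres over to plane and cylindrical symmetry. In all these models the density depends only on time and radius, the diffusion law is an added assumption, and the strings do not move sideways. Moreover, with the signs used in \cite{gd} one has $\psi=\mathcal D\,\partial_r\rho$ and $\rho+p_\bot=-r\partial_r\rho/2$, so the null energy condition fails wherever diffusion takes place.

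The natural setting without symmetry is the Robinson--Trautman class \cite{rt,po}, whose four-dimensional vacuum members relax to static black holes by a theorem of Chru\'sciel \cite{ch}. Static non-uniform string clouds are known \cite{bf}, but the work closest to ours concerns nonlinear electrodynamics. Tahamtan \cite{ta} singled out one four-dimensional theory, now called RegMax \cite{hk}, by requiring radiative Robinson--Trautman solutions. Its evolution equations were shown to be stable and well posed when linearized about the static solution \cite{ta,tfs}. The theory was extended to other dimensions in \cite{kst}. Radiative solutions in higher even dimensions are known for conformal electrodynamics \cite{ko}.

Our aim is to remove both the symmetry and the diffusion postulate from the two-fluid model. Theorem 1 gives, in every dimension, all solutions of our form in which barotropic strings drift across a density gradient. Theorem 2 shows that arbitrary initial densities lead to global solutions obeying the dominant energy condition. In four dimensions and without null fluid, our local equations turn out to be those of \cite{ta,tfs}. Theorem 3 replaces their linear stability result by global nonlinear convergence, with no smallness or symmetry assumption.

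\section{Two fluid model without symmetry}

Let $S$ be a connected manifold of dimension $N\ge2$ with coordinates $x^i$. In terms of a retarded time $u$ and a radius $0<r<\infty$, take
\begin{equation}
ds^2=-F(u,r,x)\,du^2-2\,du\,dr+r^2h_{ij}dx^idx^j,\qquad h=e^{2\lambda(u,x)}\hat h(x). \label{me}
\end{equation}
The symbols $\nabla$, $\Delta$, $|\cdot|$ and $dA$ refer to $h$, and the subscripts $u,r$ on scalars denote derivatives. Apart from those of $h$, the non-zero Christoffel symbols are
\begin{gather*}
\Gamma^r_{ur}=-\Gamma^u_{uu}=\tfrac12F_r,\quad \Gamma^u_{ij}=rh_{ij},\quad \Gamma^r_{uu}=\tfrac12(F_u+FF_r),\quad \Gamma^r_{ui}=\tfrac12\partial_iF,\\
\Gamma^r_{ij}=r(r\lambda_u-F)h_{ij},\quad \Gamma^i_{uu}=\frac{\nabla^iF}{2r^2},\quad \Gamma^i_{uj}=\lambda_u\delta^i_j,\quad \Gamma^i_{rj}=\frac{\delta^i_j}{r}.
\end{gather*}
They give $R_{rr}=R_{ri}=0$ and
\begin{align*}
R_{ur}&=\tfrac12F_{rr}+\frac{N}{2r}(F_r-2\lambda_u),\\
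R_{ij}&=\mathrm{Ric}(h)_{ij}+\left[2Nr\lambda_u-rF_r-(N-1)F\right]h_{ij},\\
R_{ui}&=\partial_i\Big[\tfrac12F_r+\frac{N-2}{2r}F-(N-1)\lambda_u\Big],\\
R_{uu}-FR_{ur}&=\frac{\Delta F}{2r^2}+\frac{N}{2r}(F_u+2\lambda_uF)-N\left(\tfrac12\lambda_uF_r+\lambda_{uu}+\lambda_u^2\right).
\end{align*}

As in \cite{gk,gd}, the null fluid moves along $l=\partial_r$, which is tangent to the string worldsheets. Any timelike plane containing $l$ is spanned by $l$ and a vector $\partial_u+V^i\partial_i$. We call $V$ the drift of the strings; the earlier models have $V=0$. The projector orthogonal to the worldsheets is
\[
H=r^2h_{ij}(dx^i-V^idu)(dx^j-V^jdu),
\]
and the energy-momentum tensor of the two fluids is
\begin{equation}
T_{ab}=\psi\,l_al_b-\rho\,(g_{ab}-H_{ab})+p_\bot H_{ab}.
\end{equation}

Let $n>0$ be the number of strings per unit transverse volume. Conservation of strings means that $n$ times the volume form of $H$ is closed \cite{st,sv}. This form equals $\nu\,(dA-du\wedge\iota_VdA)$ with $\nu=r^Nn$, so the condition reads
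\begin{equation}
\nu_r=0,\qquad \partial_rV=0,\qquad \nu_u+N\lambda_u\nu+\nabla\cdot(\nu V)=0. \label{con}
\end{equation}
The second equation says that the string planes form surfaces. We call the fluid barotropic if $\rho=\rho(n)$ is smooth and
\[
\sigma\equiv\rho+p_\bot=n\,d\rho/dn>0\quad\text{for all } n>0 .
\]

We use units with $8\pi G=1$ and put $\Lambda=-N(N+1)\alpha^2/2<0$. Einstein's equations are then
\[
R_{ab}=\psi\,l_al_b+\sigma H_{ab}+\left[2\rho/N-\sigma-(N+1)\alpha^2\right]g_{ab}.
\]
The $ij$ components require $\mathrm{Ric}(h)=(N-1)Kh$. For $N=2$ this only defines the Gaussian curvature $K$, while for $N\ge3$ it implies $K=K(u)$. In both cases $K_u=-2\lambda_uK-(2/N)\Delta\lambda_u$. Define $\phi(u,r,x)$ by
\begin{equation}
F=K+2r\lambda_u+r^2(\alpha^2-\phi).
\end{equation}
The $ij$, $ur$, $ui$ and $uu$ equations become, in that order,
\begin{align}
\rho&=\tfrac N2\,(r\partial_r+N+1)\phi, \label{e1}\\
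\sigma&=-r\rho_r/N, \label{e2}\\
2r\sigma V_i&=(r\partial_r+N)\,\partial_i\phi, \label{e3}\\
2\psi&=r^{-2}\Delta K-\Delta\phi-Nr(\phi_u-r\lambda_u\phi_r)-2r^2\sigma|V|^2. \label{e4}
\end{align}
For a barotropic fluid, Eq.~(\ref{e2}) follows from $\nu_r=0$.

\subsection{Diffusive solutions}

Write
\[
w=\nu^{1/N},\qquad z=n^{1/N}=w/r,\qquad \Gamma(z)=d\ln\sigma/d\ln z .
\]
Then $\partial_i\rho=N\sigma\,\partial_i\ln w$ and $r\sigma_r=-\Gamma\sigma$. Apply $r\partial_r+N+1$ to Eq.~(\ref{e3}) and use Eq.~(\ref{e1}). This gives $r(N+2-\Gamma)V=(N-\Gamma)\nabla\ln w$, that is,
\begin{equation}
(N+2-\Gamma)\,V=z\,(\Gamma-N)\,\nabla w^{-1}. \label{key}
\end{equation}
At fixed $(u,x)$, both $V$ and $\nabla w^{-1}$ are fixed while $z$ runs over $(0,\infty)$. There are therefore only four possibilities.
\begin{itemize}
\item[(i)] $V=0$ and $\nabla w=0$ everywhere. The equation of state is unrestricted.
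\item[(ii)] $\Gamma\equiv N$, which forces $V=0$. This is Letelier's cloud, $\sigma\propto n$.
\item[(iii)] $\Gamma\equiv N+2$, which forces $\nabla w=0$. This is the conformal fluid, $\sigma\propto n^{1+2/N}$.
\item[(iv)] At some point $V=\beta\nabla w^{-1}\ne0$, and $(z+\beta)(\Gamma-N)=2\beta$ for all $z>0$.
\end{itemize}
In case (iv), $\beta$ is determined by the equation of state, and Eq.~(\ref{key}) gives $V=\beta\nabla w^{-1}$ everywhere. A negative $\beta$ would give a contradiction at $z=-\beta$. Hence $\beta>0$, and a change in the unit of $n$ sets $\beta=1$. Integrating $\Gamma=N+2/(1+z)$, and absorbing a constant in $\rho$ into $\Lambda$, we find
\begin{equation}
\sigma=\frac{Nb}{2}\frac{z^{N+2}}{(1+z)^2},\qquad \rho=\frac{N^2b}{2}\int_0^z\frac{y^{N+1}\,dy}{(1+y)^2}, \label{eos}
\end{equation}
with a constant $b>0$. The fluid is conformal at low density and approaches Letelier's cloud at high density. The same relation holds in the field of a point charge in the electrodynamics of \cite{hk,kst}.

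The relation $V=\nabla w^{-1}$ is Fick's law,
\begin{equation}
\nu V=-\mathcal D\,\nabla\nu,\qquad \mathcal D=\frac{1}{N\nu^{1/N}}>0. \label{fick}
\end{equation}
Its sign was fixed by the regularity of the equation of state. The conservation law (\ref{con}) becomes
\begin{equation}
\nu_u+N\lambda_u\nu=\frac{1}{N-1}\,\Delta\nu^{1-1/N}. \label{fde}
\end{equation}

It remains to solve the other field equations. Equation (\ref{e1}) integrates to
\[
\phi=\frac{2m(u,x)}{r^{N+1}}+NbI(z),\qquad I(z)=\int_0^z\frac{y^N\,dy}{1+y}.
\]
Thus $r^N\partial_i\phi=2\partial_im/r+Nb\,w^N\partial_iw/(r+w)$, and Eq.~(\ref{e3}) reduces to $\partial_im=0$.

To evaluate Eq.~(\ref{e4}), put $X=\Delta w/w$ and $Y=|\nabla w|^2/w^2$. Equation (\ref{fde}) reads $N(w_u+\lambda_uw)=X+(N-2)Y$. The contributions of the strings to $\Delta\phi$, $Nr(\phi_u-r\lambda_u\phi_r)$ and $2r^2\sigma|V|^2$ are $Nb\,z^N$ times
\[
\frac{z(X+NY)}{1+z}-\frac{z^2Y}{(1+z)^2},\qquad \frac{X+(N-2)Y}{1+z},\qquad \frac{Y}{(1+z)^2},
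\]
respectively. These add up to $X+(N-1)Y=\Delta\nu/(N\nu)$, which is independent of $r$. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Let the metric (\ref{me}) be sourced by a null fluid and a conserved barotropic string fluid. Unless one of (i)--(iii) holds, the equation of state is (\ref{eos}) up to the stated normalizations, the strings obey Fick's law (\ref{fick}), and}
\begin{align}
F&=K+2r\lambda_u+\alpha^2r^2-\frac{2m(u)}{r^{N-1}}-Nb\,r^2I\big(\nu^{1/N}/r\big), \label{F}\\
r^N\psi&=\tfrac12\Delta(K-b\nu)-N\left[m_u+(N+1)m\lambda_u\right]. \label{psi}
\end{align}
\emph{Conversely, if $\mathrm{Ric}(h)=(N-1)Kh$, then any function $m(u)$ and any positive solution of (\ref{fde}) give an exact solution.}\medskip

Since $r^N\psi$ does not depend on $r$, the null fluid is conserved by itself, and hence so is the string fluid. From $N<\Gamma<N+2$ and $\rho=N\int_0^z\sigma\,dz/z$ we get
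\[
0<p_\bot<2\rho/N\le\rho,\qquad 0<dp_\bot/d\rho=\Gamma/N-1<1 .
\]
The dominant energy condition therefore holds for all $r>0$ whenever $\psi\ge0$.

\subsection{Solutions with arbitrary initial density}

Let $\lambda=0$ and let $(S,h)$ be a closed Einstein manifold, for example a flat torus or a hyperbolic manifold. Take any smooth $\nu_0>0$, with mean value $\bar\nu$.

By the maximum principle, the solution of Eq.~(\ref{fde}) stays between $\min\nu_0$ and $\max\nu_0$. The equation is then uniformly parabolic, so the solution exists for all $u\ge0$ and all its derivatives are uniformly bounded \cite{lsu}. The identity
\[
\frac{d}{du}\int(\nu-\bar\nu)^2dA=-2\int\mathcal D\,|\nabla\nu|^2dA
\]
and Poincar\'e's inequality give exponential decay of $\nu-\bar\nu$ in $L^2$. Interpolation gives it in every $C^j$. In particular $b\Delta\nu\le Ce^{-\gamma u}$ for some $C,\gamma>0$. By Eq.~(\ref{psi}), $\psi\ge0$ if we choose
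\begin{equation}
m(u)=m_\infty+\frac{C}{2N\gamma}e^{-\gamma u},\qquad m_\infty>0. \label{mass}
\end{equation}
The limiting function $F(r)$ runs from $-\infty$ to $+\infty$, so the limit is a static black hole.

Now consider a Killing vector $\zeta$. The tensor $T_{ab}$ determines $n$ and the string planes, so $\zeta$ preserves $n$ and each of the two null directions in those planes. Hence $\partial_r\zeta^u=\partial_r\zeta^i=0$. The $ri$, $ij$, $ur$ and $ui$ components of Killing's equation then give
\[
\zeta=f(u)\partial_u-f_u\,r\partial_r+\eta^i(x)\partial_i,\qquad f\,\partial_uh+\mathcal L_\eta h=2f_uh .
\]
The volume of $S$ is constant, so the integrated trace of the last equation gives $f_u=0$. Invariance of $n$ now means $f\nu_u+\eta(\nu)=0$. If $f\neq0$, then $\max\nu-\min\nu$ is independent of $u$, and it vanishes because $\nu\to\bar\nu$. Otherwise $\zeta=\eta$ is a Killing vector of $h$ that preserves $\nu_0$. This proves:

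\medskip\noindent\textbf{Theorem 2.} \emph{On any closed Einstein manifold of dimension $N\ge2$, every smooth $\nu_0>0$ gives, with the mass (\ref{mass}), a two-fluid solution for all $u\ge0$ and $r>0$. It satisfies the dominant energy condition and converges exponentially, on compact ranges of $r$, to a static black hole with uniform strings. If $\nu_0$ is not constant and no non-zero Killing vector of $h$ preserves it, the space-time has no Killing vector.}\medskip

An example on the square torus is $\nu_0=3+\cos x+\cos y$.

\subsection{Planar and cylindrical solutions in closed form}

For flat $h$ and $\lambda=0$, the function $\chi=\nu^{-1/N}$ obeys $\chi_u=\chi\Delta\chi/N-|\nabla\chi|^2$. Like other power-law diffusion equations \cite{ki}, this has solutions quadratic in $x$. Choose $1\le j\le N$ and constants $t_i\ge0$, $g_0>0$, and define a new time $t>0$ by $dt=4g\,du$. Direct substitution verifies the solution
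\begin{equation}
\chi=g(t)\Big[1+\sum_{i=1}^j\frac{x_i^2}{t+t_i}\Big],\qquad g(t)=g_0\prod_{i=1}^j(t+t_i)^{1/(2N)}.
\end{equation}
Here $\Delta\chi\ge0$, $\chi\ge g$ and $|\nabla\chi|^2\le4g\chi/t$. It follows that $\Delta\nu\le4N(N+1)/(tg^N)$, so the dominant energy condition holds with
\begin{equation}
m=m_\infty+\frac{(N+1)b}{2}\int_t^\infty\frac{ds}{s\,g(s)^{N+1}} .
\end{equation}
For $N=j=2$, this describes an elliptical bundle of strings spreading over a planar black hole. For $N=2$ and $j=1$, with $x_2$ periodic, it describes a ring of strings spreading along a cylindrical black hole.

\subsection{Isotropic null fluid}

In the solutions above, the null fluid has an angular pattern that keeps $h$ fixed. For $N=2$ we can instead prescribe the isotropic Vaidya flux $r^2\psi=-2m_u$, which may be zero. The geometry of $S$ must then evolve. With $\nu=w^2$, Eqs.~(\ref{fde}) and (\ref{psi}) become
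\begin{equation}
\lambda_u=\epsilon\,\Delta Q,\qquad \nu_u+2\lambda_u\nu=\Delta w,\qquad Q=K-b\nu,\quad \epsilon=\frac1{12m}. \label{sys}
\end{equation}
For constant $m$ these are the RegMax equations, Eqs.~(3.6) and (3.9) of \cite{tfs}, up to constant rescalings.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $S$ be a closed oriented surface. Let $m(u)$ be smooth, positive, non-increasing, and constant for large $u$. For every smooth metric $h_0$ and every smooth $\nu_0>0$, the system (\ref{sys}) has a unique smooth solution for all $u\ge0$, with $\nu>0$. The pair $(h,\nu)$ converges exponentially in every $C^j$ to a metric of constant curvature and a constant density.}\medskip

The corresponding space-times satisfy the dominant energy condition and converge to static black holes. The argument about Killing vectors in the proof of Theorem 2 also applies to them.

The proof uses two monotone quantities, which extend the Liouville and Calabi energies of the vacuum problem \cite{ch,sw}. The main new point is the identity (\ref{B}).

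\medskip\noindent\emph{Preliminaries.} The area $A$ and the total string number $\bar\nu A=\int\nu\,dA$ are conserved. Choose $\hat h$ with area $A$ and constant curvature $k$. On the sphere we arrange $k=1$ by a constant rescaling of $u$ and $r$. Hats refer to $\hat h$. Put $\mu=\nu e^{2\lambda}$ and $Z=\Delta Q$. Then
\begin{gather}
-\hat\Delta\lambda=Qe^{2\lambda}+b\mu-k,\qquad \mu_u=\hat\Delta(e^{-\lambda}\mu^{1/2}), \label{ell}\\
w_u=\frac{\Delta w}{2w}-\epsilon Zw,\qquad Q_u=-\epsilon\Delta Z-2\epsilon QZ-b\Delta w. \label{par}
\end{gather}

Regard (\ref{sys}) as a system for $(\lambda,\mu)\in W^{4,p}\times W^{2,p}$ with $p>6$. Its principal part is triangular, with diagonal entries $-\epsilon e^{-4\lambda}\hat\Delta^2$ and $\frac12e^{-\lambda}\mu^{-1/2}\hat\Delta$. It therefore has maximal $L^p$ regularity, and quasilinear theory \cite{ps} gives a unique smooth solution on a maximal interval $[0,T)$. Below, $c$ and $C$ are positive constants independent of $u$ and $T$. Norms without a subscript are $L^2$ norms.

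On the sphere we fix the conformal group as in \cite{sw}. Let $x_1,x_2,x_3$ be the coordinate functions of $S^2\subset\mathbb R^3$. We pull the solution back by a $u$-dependent M\"obius map so that $\int x_i\,dA=0$. This is possible at $u=0$. It is maintained if the map is generated by $\xi=\sum a_j\hat\nabla x_j$, where
\begin{equation}
\sum_ja_j\int(\delta_{ij}-x_ix_j)\,dA=-2\epsilon\int\nabla x_i\cdot\nabla Q\,dA. \label{gauge}
\end{equation}
The matrix on the left is positive definite. The evolution equations acquire transport terms along $\xi$, which do not affect geometric integrals. On other surfaces we set $a=0$ and $\xi=0$.

\medskip\noindent\emph{Step 1: two monotone quantities.} Let
\[
E=\int(|\hat\nabla\lambda|^2+2k\lambda)\,d\hat A+b\int\nu\ln(\nu/\bar\nu)\,dA .
\]
The first integral is M\"obius invariant on the sphere \cite{on}, and its derivative is $2\int K\lambda_u\,dA$. Hence
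\begin{equation}
E_u=-2\epsilon\|\nabla Q\|^2-2b\int\frac{|\nabla w|^2}{w}\,dA. \label{E}
\end{equation}
The second integral in $E$ is non-negative. The first is at least $\frac13\|\nabla\lambda\|^2-C$. For $k\le0$ this follows from Jensen's inequality $\int\lambda\,d\hat A\le0$. For $k=1$ it is Aubin's inequality \cite{au}, which applies because $\int x_i\,dA=0$.

Thus $\|\nabla\lambda\|$, $\int\nu\ln\nu\,dA$ and $\int_0^T\|\nabla Q\|^2du$ are bounded. The Moser--Trudinger inequality \cite{au} and the fixed area bound the mean of $\lambda$, and they bound $e^{\pm\lambda}$ in every $L^p$. Since $4\mu\lambda\le\mu\ln\mu+e^{4\lambda}$ and $\int\nu\ln\nu\,dA=\int\mu(\ln\mu-2\lambda)\,d\hat A$, we also obtain $\int\mu|\ln\mu|\,d\hat A\le C$.

Next let $Q^\circ$ be the trace-free Hessian of $Q$. Bochner's formula reads
\begin{equation}
\int Z^2dA=2\int|Q^\circ|^2dA+2\int(Q+bw^2)|\nabla Q|^2dA. \label{boch}
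\end{equation}
Together with (\ref{par}), it gives
\begin{align*}
\frac{d}{du}\int Q^2dA&=\int\left(-4\epsilon|Q^\circ|^2-4\epsilon bw^2|\nabla Q|^2+2b\,\nabla Q\cdot\nabla w\right)dA,\\
\frac{d}{du}\int w\,dA&=\int\left(\tfrac12|\nabla\ln w|^2-\epsilon\,\nabla Q\cdot\nabla w\right)dA .
\end{align*}
Define
\[
B=\epsilon\int Q^2dA+2b\int(\bar\nu^{1/2}-w)\,dA .
\]
By the Cauchy--Schwarz inequality, $B\ge\epsilon\int Q^2dA$. In the derivative of $B$ the coupling terms form a perfect square:
\begin{equation}
B_u=\epsilon_u\int Q^2dA-4\epsilon^2\int|Q^\circ|^2dA-b\int\left|2\epsilon w\nabla Q-\nabla\ln w\right|^2dA. \label{B}
\end{equation}
Since $\epsilon_u\ge0$, we have $(B/\epsilon)_u\le-4\epsilon\int|Q^\circ|^2dA$. Therefore $\int Q^2dA$ and $\int_0^T\!\int|Q^\circ|^2dA\,du$ are bounded.

\medskip\noindent\emph{Step 2: $\lambda$ is bounded.} Let $G$ be the Green function of $\hat\Delta$, so that $|G|\le C+|\ln\mathrm{dist}|/2\pi$. We estimate the potential of each source in the first of Eqs.~(\ref{ell}). The term $Qe^{2\lambda}$ contributes at most $\|Qe^\lambda\|_2\|e^\lambda\|_4\|G\|_4\le C$, with norms taken in $\hat h$. The term $b\mu$ contributes a bounded amount because $\mu|G|\le\mu\ln\mu+e^{|G|}$ and $e^{|G|}$ is integrable.

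Hence $|\lambda|\le C$, and the $L^p$ norms of $h$ and $\hat h$ are uniformly equivalent. Equation (\ref{gauge}) now gives $|a|\le C\|\nabla Q\|$, so $\int_0^T|a|^2du\le C$.

\medskip\noindent\emph{Step 3: $\nu$ is bounded above.} For $p\ge3/2$, put $M_p=\int\mu^p\,d\hat A$ and $v=\mu^{(2p-1)/4}$. Since $\int\mu\,d\hat A$ is conserved,
\[
M_p=\int v^2\mu^{1/2}d\hat A\le C\|v\|_4^2\le C\|v\|_{H^1}^2 .
\]
The second of Eqs.~(\ref{ell}) contributes to $dM_p/du$ at most
\[
-p(p-1)\int e^{-\lambda}\left(\tfrac14\mu^{p-5/2}|\hat\nabla\mu|^2-v^2|\hat\nabla\lambda|^2\right)d\hat A .
\]
The transport term contributes at most $Cp|a|M_p\le(|a|^2+Cp^2)M_p$. So, with constants independent of $p$,
\begin{equation}
\frac{dM_p}{du}\le-c\|v\|_{H^1}^2+|a|^2M_p+Cp^2\|v\|_4^2\left(1+\|\nabla\lambda\|_4^2\right). \label{Mp}
\end{equation}

First take $p=3/2$, so that $v^2=\mu$. Interpolation and Eq.~(\ref{ell}) give
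\[
\|\nabla\lambda\|_4^2\le C\|\lambda\|_\infty\|\lambda\|_{H^2}\le C(1+\|v\|_4^2).
\]
The last term of (\ref{Mp}) is thus at most $C(1+\|v\|_4^4)$. Following \cite{bhn}, apply the inequality $\|f\|_4^4\le C\|f\|_{H^1}^2\|f\|^2$ to $f=(v-L)_+$. The bound on $\int\mu|\ln\mu|$ yields
\[
\|v\|_4^4\le\frac{C}{\ln L}\|v\|_{H^1}^2+CL^4 .
\]
For a large fixed $L$ we get $dM_{3/2}/du\le(|a|^2-c)M_{3/2}+C$, so $M_{3/2}\le C$. By Eq.~(\ref{ell}), $\lambda$ is bounded in $W^{2,3/2}$, and hence $\|\nabla\lambda\|_4\le C$.

For general $p$, insert $\|v\|_4\le C\|v\|_{H^1}^{3/4}\|v\|_1^{1/4}$ and $\|v\|_1\le A+M_{p/2}$ into (\ref{Mp}). Young's inequality gives
\[
\frac{dM_p}{du}\le(|a|^2-c)M_p+Cp^8(1+M_{p/2})^2 .
\]
Therefore $\sup M_p\le C[M_p(0)+p^8(1+\sup M_{p/2})^2]$. We iterate over $p=2,4,8,\dots$, starting from the conserved $M_1$, and take $p$-th roots (the Moser--Alikakos iteration \cite{al}). This gives $\mu\le C$, and so $w\le C$.

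\medskip\noindent\emph{Step 4: $\nu$ is bounded below.} In Eq.~(\ref{boch}) we have
\[
\Big|\int Q|\nabla Q|^2dA\Big|\le C\|Q\|\,\|\nabla Q\|_4^2\le C\|\nabla Q\|\,\|Z\| .
\]
Thus $\|Z\|^2\le C(\|Q^\circ\|^2+\|\nabla Q\|^2)$, and $\int_0^T\|Z\|^2du\le C$. The Dirichlet integral is conformally invariant, so
\[
\frac{d}{du}\|\nabla w\|^2=\int\Big(-\frac{(\Delta w)^2}{w}+2\epsilon wZ\Delta w\Big)dA\le-c\|\Delta w\|^2+C\|Z\|^2 .
\]
It follows that $\int_0^T\|\Delta w\|^2du\le C$.

Using $Z_u=\Delta Q_u-2\epsilon Z^2$, we also find
\[
\frac{d}{du}\int Z^2dA=-2\int\left[\epsilon(\Delta Z)^2+\epsilon Z^3+2\epsilon QZ\Delta Z+b\,\Delta w\,\Delta Z\right]dA .
\]
Since $Z$ has zero mean, Agmon's inequality gives $\|Z\|_\infty^2\le C\|Z\|\,\|\Delta Z\|$. With $\|Q\|\le C$ and Young's inequality, we obtain
\[
\frac{d}{du}\int Z^2dA+c\|\Delta Z\|^2\le C\left(\|Z\|^4+\|Z\|^2+\|\Delta w\|^2\right).
\]
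Gronwall's lemma now bounds $\|Z\|$ and $\int_0^T\|\Delta Z\|^2du$. Consequently $\int_0^T\|Z\|_\infty^2du\le C$.

We have $\max w\ge\bar\nu^{1/2}$ and $\max w-\min w\le C\|\Delta w\|$. Because $\|\Delta w\|^2$ has a bounded time integral, every time interval of a certain fixed length contains a time at which $\min w\ge\bar\nu^{1/2}/2$. By (\ref{par}) and the maximum principle, $\ln\min w$ decreases at a rate no greater than $\epsilon\|Z\|_\infty$. Hence $w\ge c$ on $[0,T)$.

\medskip\noindent\emph{Step 5: global existence.} By now $Q$, $a$ and $\hat\Delta\lambda$ are bounded, and $\lambda_u$ is bounded in $L^2$. So $\lambda$ is uniformly H\"older continuous in $(u,x)$. Also $\int Z^6dA\le C\|\Delta Z\|^2$, so $Z$ is bounded in $L^6$ of space and time. The Krylov--Safonov estimate \cite{li}, applied to the first of Eqs.~(\ref{par}), shows that $w$ is uniformly H\"older continuous.

Both equations in (\ref{par}) can now be treated as linear parabolic equations with uniformly continuous leading coefficients. On unit time intervals, the $L^6$ estimates \cite{li,ps} bound two derivatives of $w$ in terms of $Z$. They then bound four derivatives of $Q$, and hence two of $Z$, in terms of $\Delta w$. The coefficients are controlled by Eq.~(\ref{ell}), which makes $\lambda$ two derivatives smoother than $Q$ and $w$. Differentiating in $x$ and repeating gains one derivative at each round.

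All spatial derivatives are therefore uniformly bounded. If $T$ were finite, the solution would have a smooth limit at $T$ with $\nu>0$ and could be continued. Thus $T=\infty$.

\medskip\noindent\emph{Step 6: convergence.} By (\ref{E}), $\|\nabla Q\|^2+\|\nabla w\|^2$ is integrable in $u$. Its derivative is bounded, so it tends to zero. The mean of $K$ is $k$ by the Gauss--Bonnet theorem, so
\[
\|K-k\|+\|\nu-\bar\nu\|\le C(\|\nabla Q\|+\|\nabla w\|)\to0 .
\]
Any limit point of $\lambda$ defines a metric of curvature $k$ and area $A$, which on the sphere satisfies $\int x_i\,dA=0$. The only such metric is $\hat h$, so $\lambda\to0$ smoothly.

The same constraints show that the components of $\lambda$ along the constants, and along the $x_i$ on the sphere, are $O(\|\lambda\|^2)$. On the complement of these functions, $-\hat\Delta-2k$ is positive definite. Moreover,
\begin{gather*}
(-\hat\Delta-2k)\lambda=(K-k)e^{2\lambda}+k(e^{2\lambda}-1-2\lambda),\\
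\int2\lambda\,d\hat A=-\int(e^{2\lambda}-1-2\lambda)\,d\hat A .
\end{gather*}
For large $u$, the first identity gives $\|\lambda\|_{H^1}\le C\|K-k\|$. The second shows that $E$ is comparable to $\|\lambda\|_{H^1}^2+\|\nu-\bar\nu\|^2$. Equation (\ref{E}) then yields $E_u\le-cE$.

Interpolation with the bounds of Step 5 gives exponential convergence in every $C^j$. On the sphere $a$ also decays exponentially, so the M\"obius maps converge and the result holds in the original coordinates. This completes the proof.

\section{Concluding remarks}

The diffusive atmospheres of \cite{gk,gd} rest on a postulated law and a high degree of symmetry. We have shown that, once the strings are allowed to drift, Einstein's equations supply Fick's law together with its sign, its coefficient and the equation of state. The resulting solutions exist in every dimension $N+2\ge4$, contain an arbitrary initial density, and satisfy the dominant energy condition. In four dimensions they relax to static black holes even when the null fluid is switched off. For RegMax electrodynamics, Theorem 3 proves a global nonlinear form of the stability half of the conjecture in \cite{tfs}, which concerns solutions with a spacelike singularity (here $m>0$).

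The classification is restricted to metrics of the form (\ref{me}), and the convergence theorems concern evolution within that class. We have not matched these atmospheres to a stellar interior or studied their extension across the future horizon. Both questions would matter in an application to non-spherical collapse.

\end{document}
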